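\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in, vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\raag}{A_\Gamma}
\newcommand{\Autraag}{\Aut(\raag)}
\newcommand{\Outraag}{\Out(\raag)}
\newcommand{\Mb}{\overline{M}}
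\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tab}{T^{\mathrm{ab}}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

\title{Arithmetic groups and the automorphisms of the outer automorphism group of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine $\Out(\Outraag)$ up to finite index for every right-angled Artin group $\raag$: it is commensurable with an arithmetic group that can be read off from the graph $\G$. The commensurability classes that occur are exactly those of the unit groups of orders in finite-dimensional $\Q$-algebras. Previously, Bregman and Fullarton had found copies of $\PGL_n(\Z)$ in $\Out(\Outraag)$ for a special class of graphs. We also prove that $\Out(\Autraag)$ is always finite, which answers a question of Fullarton.
\end{abstract}

\section{Introduction}

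Let $\G$ be a finite simplicial graph with non-empty vertex set $V$. The \emph{right-angled Artin group} $\raag$ is generated by $V$, subject to the relations that adjacent vertices commute. Free groups and free abelian groups are the two extreme examples, and in both cases $\Autraag$ and $\Outraag$ have very few outer automorphisms. Bregman and Fullarton \cite{BF} discovered that this rigidity can fail: for each $n\geq 2$ there are infinitely many \emph{focused} graphs $\G$ for which $\Out(\Outraag)$ contains $\PGL_n(\Z)$.

Our aim is to compute $\Out(\Outraag)$, up to finite index, with no hypothesis on $\G$. The answer is expressed in terms of the following data. Write $\lk(v)$ for the set of neighbors of a vertex $v$, and put $\st(v)=\lk(v)\cup\{v\}$. Let $M_v$ be the group of integer-valued functions on $\G\setminus\st(v)$ that are constant on each connected component, and let $\Mb_v$ be its quotient by the constant functions. A set $S$ is \emph{shared} by distinct non-adjacent vertices $v$ and $w$ if it is a component of both $\G\setminus\st(v)$ and $\G\setminus\st(w)$. Define
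\[K_v=\{f\in\Mb_v \mid f(S)=f(w)\text{ whenever $S$ is shared by $v$ and $w$}\}.\]
For distinct vertices $u,v$, we write $u\leq v$ if $\lk(u)\subseteq\st(v)$. In that case precomposition with the transposition $(u\ v)$ defines a map $r_{uv}\colon\Mb_u\to\Mb_v$. Each $\sigma\in\Aut(\G)$ induces maps $\sigma_*\colon\Mb_v\to\Mb_{\sigma(v)}$. Let $U(\G)$ be the group of tuples $(a_v)\in\prod_{v}\GL(\Mb_v)$ such that
\begin{itemize}
\item[(U1)] $(a_v-1)\Mb_v\subseteq K_v$ for all $v$;
\item[(U2)] $a_v r_{uv}=r_{uv}a_u$ whenever $u\leq v$;
\item[(U3)] $a_{\sigma(v)}\sigma_*=\sigma_*a_v$ for all $v$ and all $\sigma\in\Aut(\G)$.
\end{itemize}
These are linear conditions, so $U(\G)$ is an arithmetic group. We call two groups \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{maintheorem}\label{main}
For every graph $\G$, the group $\Out(\Outraag)$ is commensurable with $U(\G)$. More precisely, $\{a\in U(\G)\mid a\equiv 1 \bmod 4\}$ embeds in $\Out(\Outraag)$ as a subgroup of finite index.
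\end{maintheorem}

We can also say which groups arise. By an \emph{order} we mean a non-zero unital ring whose additive group is free abelian of finite rank. It need not be commutative, nor semisimple over $\Q$.

\begin{maintheorem}\label{real}
For every order $\cO$, there are infinitely many graphs $\G$ with $U(\G)\cong\cO^\times$.
\end{maintheorem}

Thus the whole group $\Out(\Outraag)$ can be commensurable with $\GL_n(\Z)$, with $\GL_2(\Z[i])$, with the integral Heisenberg group, or with the fundamental group of a closed hyperbolic surface. For the last two, take the ring of upper triangular $3\times3$ integer matrices, and an order in an indefinite quaternion division algebra over $\Q$.

\begin{maincorollary}\label{class}
A group is commensurable with $\Out(\Outraag)$ for some $\G$ if and only if it is commensurable with the unit group of an order. A group embeds in $\Out(\Outraag)$ for some $\G$ if and only if it embeds in $\GL_m(\Z)$ for some $m$.
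\end{maincorollary}

The `if' half of the second sentence is due to Bregman and Fullarton; the converse shows that no other subgroups can be found.

Earlier work treated particular families of graphs. Hua and Reiner \cite{HR} showed that $\Out(\GL_n(\Z))$ has order at most $4$. The group $\Out(\Aut(F_n))$ is trivial by Dyer and Formanek \cite{DF}, and for $n\geq3$ so is $\Out(\Out(F_n))$, by Khramtsov \cite{Kh} and by Bridson and Vogtmann \cite{BV}. Fullarton \cite{Fu} showed that the orders of $\Out(\Autraag)$ and $\Out(\Outraag)$ are unbounded as $\G$ varies. For the focused graphs of \cite{BF}, the group $\Outraag$ is virtually abelian. Whenever $\Outraag$ is virtually polycyclic, a general theorem of Baues and Grunewald \cite{BG} shows that its outer automorphism group is arithmetic. Theorem~\ref{main} has no such restriction, and applies even when $\Outraag$ is not linear.

Like \cite{Fu} and \cite{BF}, we work with automorphisms that fix the inversions of $\raag$. Those papers use such automorphisms to obtain lower bounds. We show, using theorems of Day--Wade and Brown, that they account for a finite index subgroup. We then constrain them by means of the centralizers of groups of inversions; finite subgroups play a similar role in \cite{BV}. The constraints lead to (U1)--(U3). In the other direction, a crossed homomorphism into the Torelli subgroup turns solutions of these equations into automorphisms, with no need for a presentation of $\Outraag$.

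Fullarton \cite[Section 5]{Fu} asked whether $\Out(\Autraag)$ can be infinite. Our constraints are stronger for $\Autraag$ than for $\Outraag$, and they settle this question.

\begin{maintheorem}\label{aut}
For every graph $\G$, the group $\Out(\Autraag)$ is finite.
\end{maintheorem}

\p{A caveat} We do not compute the index in Theorem~\ref{main} or the order in Theorem~\ref{aut}. Both are unbounded as $\G$ varies, by the examples of \cite{Fu}. Also, the theorems do not pass to finite index subgroups of $\Outraag$. Wiedmer \cite{Wi} showed that every right-angled Artin group occurs as such a subgroup. In particular $F_4$ does, although $\Out(F_4)$ is not linear \cite{FP} and so embeds in no $\Out(\Outraag)$.

\p{Outline of the paper} Section 2 collects the results we quote, with two lemmas on the Torelli subgroup. Theorem~\ref{main} is proved in Section 3, Theorem~\ref{real} and Corollary~\ref{class} in Section 4, and Theorem~\ref{aut} in Section 5.

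\section{Preliminaries}

For $S\subseteq V$, let $A_S$ be the subgroup generated by $S$. It is the right-angled Artin group of the subgraph induced by $S$, and killing the other generators retracts $\raag$ onto it. Two words of minimal length for the same element differ by interchanges of consecutive commuting letters \cite{HM}, so $A_S\cap A_{S'}=A_{S\cap S'}$. The centralizer of a vertex $v$ is $A_{\st(v)}$ \cite{Se}. Our commutator convention is $[g,h]=ghg^{-1}h^{-1}$.

By the theorem of Laurence \cite{La}, conjectured by Servatius \cite{Se}, the following automorphisms generate $\Autraag$. Vertices that are not mentioned are fixed.
\begin{enumerate}
\item The \emph{inversions} $\iota_v\colon v\mapsto v^{-1}$.
\item The \emph{graph automorphisms} $\sigma\in\Aut(\G)$.
\item The \emph{transvections} $\rho_{uv}\colon u\mapsto uv$, for $u\leq v$.
\item The \emph{partial conjugations} $\chi_{v,S}$, which conjugate each vertex of a component $S$ of $\G\setminus\st(v)$ by $v$.
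\end{enumerate}
We extend each $f\in M_v$ by zero on $\st(v)$, and identify it with the automorphism $\chi_f\colon x\mapsto v^{f(x)}xv^{-f(x)}$. Then $M_v$ is the free abelian group on the $\chi_{v,S}$, and the constant function $1$ on $\G\setminus\st(v)$ is conjugation by $v$.

Throughout, $G$ denotes either $\Autraag$ or $\Outraag$, and an automorphism and its outer class have the same name. Let $H=\Z^V$ be the abelianization of $\raag$, let $\Phi\colon G\to\GL(H)$ be the natural map, and let $T=\ker\Phi$ be the \emph{Torelli subgroup}. The inversions generate a subgroup $I\cong(\Z/2)^{|V|}$ of $G$. We put $\iota_S=\prod_{v\in S}\iota_v$ and $\iota=\iota_V$.

\p{Finite subgroups} A group is of \emph{type VF} if some finite index subgroup has a finite classifying space.

\begin{theorem}\label{vf}
\textup{(a) (Day--Wade \cite{DW2})} The group $\Outraag$ is of type VF.

\textup{(b) (Brown \cite[IX.13.2]{Br}; see \cite[Section 1]{Le})} A group of type VF has only finitely many conjugacy classes of subgroups of prime power order.
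\end{theorem}

The group $\Inn(\raag)$ is a right-angled Artin group or is trivial, so it has a finite classifying space. That property is closed under extensions. Hence (b) applies to both choices of $G$, and to every finite extension of $\Inn(\raag)$.

\p{The Torelli subgroup} If $x\leq y$ and $x\leq z$, where $y,z$ are distinct and non-adjacent, there is an automorphism $\kappa_{xyz}\colon x\mapsto x[y,z]$.

\begin{theorem}\label{torelli}
\textup{(a) (Day \cite[Theorem B]{Da})} The Torelli subgroup of $\Autraag$ is generated by the partial conjugations and the $\kappa_{xyz}$.

\textup{(b) (Wade \cite{Wa}; see also Toinet \cite{To})} For both choices of $G$, the group $T$ is residually torsion-free nilpotent.
\end{theorem}

Let $L$ be the second quotient of the lower central series of $\raag$. It is the quotient of $\bigwedge^2H$ by the elements $x\wedge y$ with $x,y$ adjacent. On the Torelli subgroup of $\Autraag$ we have the $\Autraag$-equivariant \emph{Johnson homomorphism} $J$ to $\Hom(H,L)=H^*\otimes L$, where $J(\varphi)(x)$ is the class of $\varphi(x)x^{-1}$. For $f\in M_v$,
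\begin{equation}\label{johnson}
J(\chi_f)=\sum_{x\notin\st(v)}f(x)\,x^*\otimes(v\wedge x),\qquad J(\kappa_{xyz})=x^*\otimes(y\wedge z).
\end{equation}
Taking one of each pair $\kappa_{xyz}=\kappa_{xzy}^{-1}$, the generators in (a) have linearly independent images. So, as shown in \cite{Wa}, the image of $J$ is the abelianization of the Torelli subgroup of $\Autraag$. Passing to $\Outraag$ kills precisely the constant functions. In both cases, therefore, $\Tab$ is a $G$-equivariant subquotient of $\Hom(H,L)$, and
\begin{equation}\label{tab}
\Tab=\Big(\bigoplus_{v\in V}P_v\Big)\oplus N,\qquad P_v=\begin{cases}M_v&\text{if }G=\Autraag,\\ \Mb_v&\text{if }G=\Outraag,\end{cases}
\end{equation}
where $N$ is free abelian on the classes of the $\kappa_{xyz}$. In particular, the image of $M_v$ in $G$ is a copy of $P_v$, and we regard $P_v$ as a subgroup of $G$. Note that $\iota$ acts on $\Tab$ as $-1$.

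\begin{lemma}\label{roots}
Let $g,h\in G$ with $\Phi(g)$ and $\Phi(h)$ unipotent. If $g^2=h^2$, then $g=h$.
\end{lemma}

\begin{proof}
A unipotent matrix has only one unipotent square root, so $g=ht$ with $t\in T$. The equation $g^2=h^2$ becomes $h^{-1}th=t^{-1}$. Let $T_k$ be the subgroup of elements of $T$ having a positive power in the $k$th term of the lower central series. By Theorem~\ref{torelli}(b), the $T_k$ have trivial intersection. Each $T_k/T_{k+1}$ is torsion-free abelian, and $(T_k/T_{k+1})\otimes\Q$ is an equivariant quotient of $(\Tab\otimes\Q)^{\otimes k}$. Since $h$ acts unipotently on $\Hom(H,L)$, it acts unipotently on each $T_k/T_{k+1}$. If $t\neq1$, then $t$ gives an eigenvector with eigenvalue $-1$ in one of these quotients, which is impossible.
\end{proof}

The next lemma extends to all of $M_v\times M_w$ the commutation rules for partial conjugations found in \cite{GPR} and \cite{DW1}.

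\begin{lemma}\label{comm}
Let $v\neq w$, $f\in M_v$ and $g\in M_w$. If $v$ and $w$ are adjacent, then $\chi_f$ and $\chi_g$ commute. Otherwise, they commute in $\Outraag$ if and only if
\[\big(f(S)-f(w)\big)\big(g(S)-g(v)\big)=0\quad\text{for every $S$ shared by $v$ and $w$},\]
and they commute in $\Autraag$ if and only if, in addition, $f(w)g(v)=0$.
\end{lemma}

\begin{proof}
Suppose first that $f(w)=g(v)=0$, as is automatic when $v$ and $w$ are adjacent. Then $\chi_f\chi_g$ and $\chi_g\chi_f$ conjugate each vertex $x$ by $w^{g(x)}v^{f(x)}$ and $v^{f(x)}w^{g(x)}$, respectively. So they are equal if $v$ and $w$ are adjacent, or if $f(x)g(x)=0$ for all $x$.

Let $v,w$ be non-adjacent, and suppose $f(x)g(x)\neq0$. The component $S$ of $\G\setminus\st(v)$ containing $x$ does not contain $w$, so it contains no neighbor of $w$. Hence it lies in the component of $\G\setminus\st(w)$ containing $x$. By symmetry these components are equal, so $S$ is shared. If $\chi_f\chi_g$ and $\chi_g\chi_f$ differed by conjugation by $h$, then $h$ would commute with $v$ and $w$, and so would lie in $A_{\lk(v)\cap\lk(w)}$. The retraction onto the free group $A_{\{v,w,x\}}$ kills $h$, but distinguishes the two conjugates of $x$ above. So $\chi_f$ and $\chi_g$ do not commute in $\Outraag$. This proves the lemma when $f(w)=g(v)=0$.

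The general statement for $\Outraag$ follows by subtracting constants from $f$ and $g$. The automorphisms $\chi_f$ and $\chi_g$ act on the free group $A_{\{v,w\}}$ as conjugation by $v^{f(w)}$ and $w^{g(v)}$, so they can commute in $\Autraag$ only if $f(w)g(v)=0$. If, say, $f(w)=0$, then $\chi_f$ commutes with conjugation by $w$. We may then subtract the constant $g(v)$ from $g$ and apply the first case.
\end{proof}

\section{Proof of Theorem A}

Until the end of Proposition~\ref{trans} we allow both choices of $G$, so that the results are available in Section 5. Let
\[\cA=\{\alpha\in\Aut(G)\mid\alpha\text{ fixes $I$ pointwise}\}.\]

\p{Centralizers of inversions} The fixed subgroup of $\iota_S$ in $\raag$ is $A_{V\setminus S}$. Indeed, if $s\in S$ occurs in a minimal length word for $g$, then the sign of its first occurrence depends only on $g$, and $\iota_S$ reverses this sign. Hence any automorphism of $\raag$ commuting with $\iota_S$ restricts to an automorphism of $A_{V\setminus S}$. We use this repeatedly.

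\begin{lemma}\label{lift}
For $F\leq I$, the image in $G$ of $C_{\Autraag}(F)$ has finite index in $C_G(F)$.
\end{lemma}

\begin{proof}
We may assume $G=\Outraag$. Let $C\leq\Autraag$ be the preimage of $C_G(F)$. It normalizes $\Inn(\raag)\rtimes F$, which has finitely many conjugacy classes of subgroups of order $|F|$ by Theorem~\ref{vf}(b). So a finite index subgroup of $C$ preserves the class of $F$. Each element of that subgroup can be multiplied by an inner automorphism so as to normalize $F$. It then centralizes $F$, because it does so modulo $\Inn(\raag)$ and $F\cap\Inn(\raag)=1$.
\end{proof}

\begin{prop}\label{reduce}
The normalizer $N_G(I)$ is finite. The map $\cA\to\Out(G)$ has finite kernel, and its image has finite index.
\end{prop}

\begin{proof}
An automorphism of $\raag$ commuting with $I$ preserves each $\langle v\rangle$, and so lies in $I$. By Lemma~\ref{lift}, $C_G(I)$ is finite, and therefore so is $N_G(I)$. The kernel of $\cA\to\Out(G)$ consists of conjugations by elements of $C_G(I)$.

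The group $\Out(G)$ permutes the finitely many conjugacy classes of subgroups of $G$ of order $|I|$. So a finite index subgroup of $\Out(G)$ is represented by automorphisms preserving $I$. Among the automorphisms preserving $I$, those in $\cA$ have finite index.
\end{proof}

We say that a statement about $\alpha\in\cA$ holds \emph{virtually} if it holds for all $\alpha$ in some finite index subgroup of $\cA$. A finitely generated group has finitely many subgroups of each finite index. Thus, if $\alpha$ virtually preserves a finitely generated subgroup of $G$, then it virtually preserves any given finite index subgroup of that subgroup. Note that every $\alpha\in\cA$ preserves $N_G(I)$, and preserves $C_G(F)$ for each $F\leq I$. Since the graph automorphisms lie in the finite group $N_G(I)$, they are virtually fixed by $\alpha$.

\begin{prop}\label{pc}
Virtually, $\alpha$ preserves each $P_v$, and its restriction to $P_v$ preserves each functional $f\mapsto f(S)-f(w)$, where $S$ is shared by $v$ and $w$.
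\end{prop}

\begin{proof}
Let $F=\langle\iota_u\mid u\neq v\rangle$, which commutes with $M_v$. Suppose $\varphi\in\Autraag$ centralizes $F$. Then $\varphi$ preserves $\langle v\rangle$ and every $A_{\{u,v\}}$. An element generating $A_{\{u,v\}}$ together with $v$ has the form $v^pu^{\pm1}v^q$; this is clear for $\Z^2$ and follows from Nielsen reduction for $F_2$. So, after composing $\varphi$ with an element of $I$, we have $\varphi(v)=v$ and $\varphi(u)=v^{p(u)}uv^{q(u)}$ for $u\neq v$. Commuting with $\iota_u$ forces $q(u)=-p(u)$. If $x,y\notin\st(v)$ are adjacent, then $\varphi(x)$ and $\varphi(y)$ commute in $A_{\{x,y,v\}}\cong\Z^2*\Z$, which forces $p(x)=p(y)$. Hence $\varphi\in M_v$. By Lemma~\ref{lift}, $P_v$ has finite index in $C_G(F)$, so it is virtually preserved.

Now let $v,w$ be distinct and non-adjacent. By Lemma~\ref{comm}, only finitely many subgroups of $P_v$ occur as the centralizer in $P_v$ of an element of $P_w$. Any $\alpha$ preserving $P_v$ and $P_w$ permutes these subgroups, so virtually $\alpha$ preserves each of them. The centralizer of $\chi_{w,S}$ is the kernel of $f\mapsto f(S)-f(w)$. An automorphism of $P_v$ preserving this kernel multiplies the functional by $\pm1$, and the sign is virtually $+1$.
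\end{proof}

For $u\leq v$, let $\pi_{uv}$ be the automorphism $u\mapsto vuv$.

\begin{prop}\label{pal}
Virtually, $\alpha$ fixes each $\pi_{uv}$.
\end{prop}

\begin{proof}
Write $\pi=\pi_{uv}$. Let $F$ be generated by $\iota_u\iota_v$ and the $\iota_w$ with $w\neq u,v$. Then $\pi$ centralizes $F$. Any automorphism of $\raag$ centralizing $F$ preserves $A_{\{u,v\}}$, and preserves $\langle w\rangle$ for $w\neq u,v$. Let $B$ be the finite index subgroup of $C_{\Autraag}(F)$ that fixes all these $w$.

The action on the span of $u$ and $v$ in $H$ embeds $B$ in $\GL_2(\Z)$. This is clear if $u$ and $v$ are adjacent. Otherwise, by Nielsen's theorem \cite[Chapter I.4]{LS}, an element of the kernel acts on $A_{\{u,v\}}\cong F_2$ as conjugation by some $g$. Since it commutes with $\iota_u\iota_v$, the element $g$ is fixed by $\iota_u\iota_v$, so $g=1$. Thus $B$ embeds in $G$, and by Lemma~\ref{lift} it has finite index in $C_G(F)$.

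Suppose that $v\not\leq u$, and pick $w\in\lk(v)\setminus\st(u)$. For $\varphi\in B$ we have $\varphi(v)\in A_{\{u,v\}}\cap A_{\st(w)}=\langle v\rangle$. So $B$ is a group of triangular matrices, and $\langle\pi\rangle$ has finite index in it. Hence $\alpha$ virtually preserves $\langle\pi\rangle$, and virtually fixes $\pi$.

Suppose instead that $v\leq u$. Then $\sigma=(u\ v)$ is a graph automorphism lying in $B$. Let $\Theta=\langle\iota_u,\sigma,\pi\rangle\leq B$; it contains $\iota_u\iota_v$, which is the matrix $-1$. The elements $\iota_u$, $\sigma$ and $s=\iota_u\pi$ act on the hyperbolic plane as the reflections in the sides of a triangle with one right angle and two ideal vertices. Hence $\Theta$ has finite index in $\GL_2(\Z)$, and
\[\Theta/\{\pm1\}=\Delta*\langle s\rangle,\qquad \Delta=\langle\iota_u,\sigma\rangle/\{\pm1\}\cong(\Z/2)^2,\qquad s^2=1.\]
Virtually, $\alpha$ preserves $\Theta$ and fixes $\sigma$, so it induces an automorphism of this free product fixing $\Delta$ pointwise. The image $s'$ of $s$ has order two and generates the free product together with $\Delta$, so it is conjugate to $s$. After conjugation by an element of $\Delta$, the normal form of $s'$ begins and ends with $s$. Every reduced word in $\Delta$ and $s'$ is then already in normal form, so these generate the free product only if $s'=s$. Thus there are finitely many possibilities for $\alpha(s)$, and $\alpha$ virtually fixes $s$ and $\pi$.
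\end{proof}

\begin{prop}\label{trans}
For $u\leq v$, let $\chi\in P_v$ be the automorphism $u\mapsto vuv^{-1}$, which is trivial if $u$ and $v$ are adjacent. Virtually, $\alpha(\rho_{uv})=\rho_{uv}m$, where $m\in P_v$ satisfies $2m=\chi-\alpha(\chi)$ in additive notation.
\end{prop}

\begin{proof}
Write $\rho=\rho_{uv}$. Direct calculation shows that $\rho$ commutes with $P_v$ and that $\rho^2=\pi_{uv}\chi^{-1}$. Virtually, $\alpha$ fixes $\pi_{uv}$, preserves $P_v$, and acts trivially on $P_v/2P_v$. Then $m$ exists, and
\[\alpha(\rho)^2=\pi_{uv}\,\alpha(\chi)^{-1}=(\rho m)^2.\]
In particular, the eigenvalues of $\Phi(\alpha(\rho))$ are $\pm1$. As $G$ is finitely generated, $\alpha$ virtually preserves the kernel of $G\to\GL(H/3H)$ and acts trivially on the finite quotient. Then $\Phi(\alpha(\rho))\equiv\Phi(\rho)\bmod3$, so the characteristic polynomial of $\Phi(\alpha(\rho))$ is a power of $t-1$ modulo $3$. This excludes the eigenvalue $-1$. Lemma~\ref{roots} now gives $\alpha(\rho)=\rho m$.
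\end{proof}

\p{A normal abelian subgroup} For the rest of this section, $G=\Outraag$. Let $K\leq T$ be generated by the groups $K_v$. Day and Wade \cite{DW1} showed that these groups commute with all partial conjugations, as one also sees from Lemma~\ref{comm}. By \eqref{tab}, it follows that $K=\bigoplus_vK_v$ and that $K$ embeds in $\Tab$. Since $K_v$ is defined by linear equations, $\Tab/K$ is torsion-free.

\begin{lemma}\label{zero}
If $u\leq v$ and $u,v$ are not adjacent, then $K_u=0$.
\end{lemma}

\begin{proof}
Let $S$ be a component of $\G\setminus\st(u)$ not containing $v$. Then $S$ misses $\st(v)$, and its neighbors outside $S$ lie in $\lk(u)\subseteq\st(v)$. So $S$ is shared by $u$ and $v$. Hence every $f\in K_u$ is constant.
\end{proof}

\begin{prop}\label{normal}
The subgroup $K$ is normal in $G$.
\end{prop}

\begin{proof}
Inversions, graph automorphisms and partial conjugations normalize $K$. Let $\rho=\rho_{uv}$. Since $\rho^{-1}=\iota_v\rho\iota_v$, it suffices to show that $\rho\chi_f\rho^{-1}\in K$ for all $w\in V$ and $f\in K_w$.

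Suppose $w\neq u$. If $v\in\st(w)$, then $\rho$ commutes with $\chi_f$. If $v\notin\st(w)$, then also $u\notin\st(w)$, and $\rho$ commutes with $\chi_f$ provided $f(u)=f(v)$. This equality is clear if $u$ and $v$ lie in one component of $\G\setminus\st(w)$. If they do not, then they are non-adjacent, and every neighbor of $u$, being adjacent to $v$ as well, lies in $\st(w)$. So $\{u\}$ is shared by $w$ and $v$, and again $f(u)=f(v)$.

Suppose $w=u$. By Lemma~\ref{zero} we may assume that $u$ and $v$ are adjacent. Then $\st(u)\subseteq\st(v)$, the map $r_{uv}$ is restriction of functions, and $\rho\chi_f\rho^{-1}=\chi_f\chi_{r_{uv}f}$. To see that $r_{uv}f\in K_v$, let $S$ be shared by $v$ and $y$. Every neighbor of $S$ outside $S$ is adjacent to $y$. If one of these neighbors lies outside $\st(u)$, then $S$ and $y$ lie in one component of $\G\setminus\st(u)$. If none does, then $S$ is shared by $u$ and $y$. In either case $f(S)=f(y)$.
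\end{proof}

Let $\cA_K\leq\cA$ be the subgroup of those $\alpha$ with $\alpha(g)\in gK$ for all $g\in G$.

\begin{corollary}\label{findex}
The subgroup $\cA_K$ has finite index in $\cA$.
\end{corollary}

\begin{proof}
Since $K$ is normal, it suffices to check that $\alpha(g)\in gK$ holds virtually for each of the finitely many generators $g$. Inversions are fixed, and graph automorphisms are virtually fixed. Proposition~\ref{pc} says that virtually $(\alpha-1)\Mb_v\subseteq K_v$, which handles the partial conjugations. It also shows that the element $m$ of Proposition~\ref{trans} has $2m\in K_v$, and hence $m\in K_v$.
\end{proof}

\p{The action on the abelianized Torelli subgroup} We now identify $U(\G)$ with a group of automorphisms of the $G$-module $\Tab$.

\begin{prop}\label{module}
Extending by the identity on $N$ identifies $U(\G)$ with the group of $G$-equivariant automorphisms $a$ of $\Tab$ such that $(a-1)\Tab\subseteq K$.
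\end{prop}

\begin{proof}
Let $a=1+\beta$ be an automorphism of $\Tab$ with $\beta(\Tab)\subseteq K$. By \eqref{johnson}, the inversion $\iota_v$ is the only one acting non-trivially on $\Mb_v$, and it acts as $-1$. On the other hand, three inversions negate the class of $\kappa_{xyz}$, and the rest fix it. So $a$ commutes with $I$ if and only if $\beta(N)=0$ and $\beta$ restricts to maps $\beta_v\colon\Mb_v\to K_v$. Assume this, and put $a_v=1+\beta_v$, so that (U1) holds. Graph automorphisms preserve $N$, so commuting with them is equivalent to (U3). Partial conjugations act trivially on $\Tab$. It remains to show that commuting with all transvections is equivalent to (U2).

Fix $u\leq v$, and let $E\in\End(H)$ send $u$ to $v$ and all other vertices to $0$. Then $\Phi(\rho_{uv})=\exp E$, so $\rho_{uv}$ acts on $\Hom(H,L)\otimes\Q$ as $\exp D$, where $D$ is the nilpotent operator
\[D\big(x^*\otimes(y\wedge z)\big)=x^*\otimes(Ey\wedge z+y\wedge Ez)-\delta_{xv}\,u^*\otimes(y\wedge z).\]
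Each of $D$ and $\exp D$ is a polynomial in the other. Hence $D$ acts on $\Tab\otimes\Q$ and preserves $K\otimes\Q$, and $a$ commutes with $\rho_{uv}$ if and only if $\beta D=D\beta$.

Give $x^*\otimes(y\wedge z)$ the degree $y+z-x\in H$. This induces a grading of $\Tab\otimes\Q$ in which $\Mb_w\otimes\Q$ is the part of degree $w$, and $N\otimes\Q$ is the sum of the parts whose degree has a negative coordinate. The operator $D$ adds $v-u$ to degrees. We examine the equation $\beta D=D\beta$ on each summand of \eqref{tab}.

For $f\in M_u$, formula \eqref{johnson} gives
\[DJ(\chi_f)=\sum_{x\notin\st(u)\cup\st(v)}f(x)\,x^*\otimes(v\wedge x)+f(v)\,u^*\otimes(v\wedge u)=J(\chi_{f\circ(u\ v)}).\]
So $D$ restricts to $r_{uv}$ on $\Mb_u$, where the equation reads $\beta_vr_{uv}=r_{uv}\beta_u$. This is (U2) for the pair $(u,v)$. Assume from now on that (U2) holds for all pairs.

For $w\neq u$, degrees show that $D\Mb_w\subseteq N\otimes\Q$. Thus $\beta D$ vanishes on $\Mb_w$. So does $D\beta$, since $DK_w$ lies in $(K\cap N)\otimes\Q=0$.

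On $N$ we have $D\beta=0$, so we must show that $\beta D=0$. For a basis element $x^*\otimes(y\wedge z)$ of $N$, the degree $y+z-x+v-u$ has a negative coordinate unless $x=v$ and $u\in\{y,z\}$. We therefore need only consider $v^*\otimes(u\wedge w)$, where $v\leq u$, $v\leq w$, and $u,w$ are distinct and non-adjacent. These conditions force $u,v,w$ to be pairwise non-adjacent. As $u\leq v$, we get $\lk(u)=\lk(v)$ and $u\leq w$. Now
\begin{align*}
D\big(v^*\otimes(u\wedge w)\big)&=v^*\otimes(v\wedge w)-u^*\otimes(u\wedge w)\\
&=\chi_{w,\{u\}}-\chi_{w,\{v\}}=r_{vw}(\chi_{v,\{u\}})-r_{uw}(\chi_{u,\{v\}}).
\end{align*}
Lemma~\ref{zero} gives $\beta_u=\beta_v=0$, so (U2) gives $\beta_wr_{vw}=0$ and $\beta_wr_{uw}=0$. Hence $\beta$ kills this element, as required.
\end{proof}

Since $K\leq T$, each $\alpha\in\cA_K$ preserves $T$ and induces a $G$-equivariant automorphism of $\Tab$. This automorphism is the identity modulo $K$, so Proposition~\ref{module} provides a homomorphism $\Psi\colon\cA_K\to U(\G)$. The next proof is a version of the standard argument that a central element acting as $-1$ kills cohomology up to $2$-torsion.

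\begin{prop}\label{psi}
The map $\Psi$ is injective, and its image contains every $a\in U(\G)$ with $a\equiv1\bmod2$.
\end{prop}

\begin{proof}
Since $\Phi(\iota)=-1$ is central in $\GL(H)$, we have $[g,\iota]\in T$ for all $g\in G$.

Suppose $\Psi(\alpha)=1$. For $t\in T$, the element $\alpha(t)t^{-1}$ lies in $K$ and vanishes in $\Tab$, so $\alpha(t)=t$. Given $g\in G$, write $\alpha(g)=gk$ with $k\in K$. Then $[gk,\iota]=\alpha([g,\iota])=[g,\iota]$, so $k$ commutes with $\iota$. But $\iota$ inverts the torsion-free group $K$. Hence $k=1$, and $\alpha$ is the identity.

Now let $a\equiv1\bmod2$. As $\Tab/K$ is torsion-free, $\beta=(a-1)/2$ takes values in $K$. We regard $\beta$ as a $G$-equivariant homomorphism $T\to K$, and define
\[\alpha(g)=\beta([g,\iota])\,g.\]
The identity $[gh,\iota]=g[h,\iota]g^{-1}\cdot[g,\iota]$ gives
\[\alpha(gh)=\beta([g,\iota])\cdot g\,\beta([h,\iota])\,g^{-1}\cdot gh=\alpha(g)\alpha(h),\]
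so $\alpha$ is an endomorphism of $G$. It fixes $I$ pointwise and induces the identity on $G/K$. For $t\in T$, the class of $[t,\iota]$ in $\Tab$ is twice that of $t$, so $\alpha$ induces $1+2\beta=a$ on $\Tab$. Both $a$ and $a^{-1}$ preserve $K$, so $\alpha$ restricts to a bijection of $K$. Therefore $\alpha\in\cA_K$ and $\Psi(\alpha)=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $U_4=\{a\in U(\G)\mid a\equiv1\bmod4\}$ has finite index in $U(\G)$, and is torsion-free by Minkowski's lemma. By Proposition~\ref{psi} and Corollary~\ref{findex}, $\Psi^{-1}(U_4)$ is a copy of $U_4$ of finite index in $\cA$. Being torsion-free, it meets the finite kernel of $\cA\to\Out(G)$ trivially. Its image has finite index by Proposition~\ref{reduce}.
\end{proof}

When (U2) and (U3) are vacuous, we obtain a closed formula, because $K_v$ is a direct summand of $\Mb_v$.

\begin{corollary}
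Suppose that $\Aut(\G)=1$ and that there is no pair $u\leq v$. Let $m_v$ and $k_v$ be the ranks of $\Mb_v$ and $K_v$. Then $\Out(\Outraag)$ is commensurable with
\[\prod_{v\in V}\Big(\Z^{k_v(m_v-k_v)}\rtimes\GL_{k_v}(\Z)\Big).\]
In particular, it is infinite if and only if some $v$ has $k_v\geq1$ and $m_v\geq2$.
\end{corollary}

\p{Remark} Suppose $\Aut(\G)=1$, and let $c$ be the only vertex whose star disconnects $\G$, as for the focused graphs of \cite{BF}. No set is shared, so $U(\G)=\GL_{k-1}(\Z)$, where $k$ is the number of components of $\G\setminus\st(c)$. Thus the subgroup $\PGL_{k-1}(\Z)$ of \cite{BF} already has the commensurability class of the whole group. The additional congruence factor $\Lambda_l[2]$ in Propositions 3.3 and 3.4 of the 2015 preprint of \cite{BF} does not occur as a separate factor: the block decomposition there counts $l$ partial conjugations twice. This does not affect their main theorem.

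\section{Proof of Theorem B}

Brenner \cite{Bre} and Corner \cite{Co} showed how to realize an algebra as the endomorphisms of a module that preserve some distinguished submodules. We need a version of this in which the submodules are of a very restricted kind. For a finite set $X$, let $\Mb_X$ be the group of functions $X\to\Z$ modulo constants. For a partition $\Pi$ of $X$, let $W_\Pi\leq\Mb_X$ consist of the classes of functions that are constant on each block.

\begin{prop}\label{partitions}
For every order $\cO$, there are a finite set $X$ and partitions $\Pi_1,\dots,\Pi_m$ of $X$ such that
\[\{b\in\End(\Mb_X)\mid bW_{\Pi_j}\subseteq W_{\Pi_j}\text{ for all }j\}\cong\cO.\]
\end{prop}

\begin{proof}
Normalizing functions to vanish at a base point identifies $\Mb_X$ with $\Z^{|X|-1}$. The subgroups $W_\Pi$ then become exactly the subgroups defined by equations of two kinds: a coordinate vanishes, or two coordinates are equal. Call such subgroups \emph{simple}. We must realize $\cO$ as the ring of endomorphisms of a based free abelian group that preserve finitely many simple subgroups.

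Let $\Lambda=\cO\oplus\cO\cong\Z^d$. Let $g_1,\dots,g_s\in\GL_d(\Z)$ be the map $(p,q)\mapsto(q,p)$ together with the maps $(p,q)\mapsto(p+qo,q)$, where $o$ runs over $1$ and a $\Z$-basis of $\cO$. An endomorphism commuting with $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(q,0)$ has the form $b'\oplus b'$. It commutes with the remaining maps if and only if $b'$ commutes with right multiplication, that is, $b'$ is left multiplication by an element of $\cO$. So the commutant of $g_1,\dots,g_s$ in $\End(\Lambda)$ is isomorphic to $\cO$.

Call $g\in\GL_d(\Z)$ a \emph{difference matrix} if $g=\theta-\theta'$, where every row of $\theta$ and of $\theta'$ is zero or a standard basis vector. Diagonal matrices with entries $\pm1$ are difference matrices, as are the elementary matrices with off-diagonal entry $-1$. These generate $\GL_d(\Z)$ as a monoid. We can therefore choose a wedge of $s$ oriented cycles, based at a vertex $0$ and each of length at least two, and label each edge $e$ by a difference matrix $g_e=\theta_e-\theta_e'$, so that the composite around the $k$th cycle is $g_k$. Write $o(e)$ and $t(e)$ for the initial and terminal vertices of $e$. The ring
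\[\cO'=\{(b_i)\mid b_i\in\End(\Lambda)\text{ for each vertex }i,\ \ b_{t(e)}g_e=g_eb_{o(e)}\text{ for each edge }e\}\]
is isomorphic, via $(b_i)\mapsto b_0$, to the commutant of $g_1,\dots,g_s$, and so to $\cO$.

Let $\Omega$ be the direct sum of one copy of $\Lambda$ for each vertex $i$ and one for each edge $e$. For $\xi\in\Lambda$, let $\xi_i$ and $\xi_e$ denote its copies in these summands, and put $q_e(\xi)=\xi_e+(\theta_e\xi)_{t(e)}$. With $\xi$ ranging over $\Lambda$, define
\[\Lambda_i=\{\xi_i\},\qquad Q_e=\{q_e(\xi)\},\qquad Q_e'=\{\xi_e+(\theta_e'\xi)_{t(e)}\},\qquad Q_e''=\{\xi_{o(e)}+q_e(\xi)\}.\]
All these subgroups are simple, since each coordinate of $\theta_e\xi$ or $\theta_e'\xi$ is zero or a coordinate of $\xi$, and $o(e)\neq t(e)$.

We have $\Omega=\bigoplus_i\Lambda_i\oplus\bigoplus_eQ_e$. So an endomorphism preserving all $\Lambda_i$ and $Q_e$ is the same as a family $b_i,b_e\in\End(\Lambda)$, acting by $\xi_i\mapsto(b_i\xi)_i$ and $q_e(\xi)\mapsto q_e(b_e\xi)$. It preserves $Q_e''$ if and only if $b_e=b_{o(e)}$. Since $Q_e'=\{q_e(\xi)-(g_e\xi)_{t(e)}\}$, it preserves $Q_e'$ if and only if $b_{t(e)}g_e=g_eb_e$. The ring of endomorphisms preserving all these subgroups is therefore $\cO'$.
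\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Take $X$ and $\Pi_1,\dots,\Pi_m$ from Proposition~\ref{partitions}; note that $|X|\geq2$. Adding the partition into singletons does not change the ring, so we may assume that $\Pi_1$ is this partition and that $m\geq2$. Choose distinct positive integers $n_x$ for $x\in X$. The graph $\G$ has the following vertices and edges, and no others.
\begin{enumerate}
\item Pairwise adjacent vertices $c,u_1,\dots,u_m$.
\item For each $j$ and each block $B\in\Pi_j$, a vertex $z_{j,B}$, adjacent to $c$ and to every $u_i$ with $i\neq j$.
\item For each $x\in X$, a complete graph $Y_x$ on $n_x$ vertices, each of them adjacent to every $z_{j,B}$ with $x\in B$.
\end{enumerate}
Varying the $n_x$ gives infinitely many graphs. We show that each has $U(\G)\cong\cO^\times$.

The components of $\G\setminus\st(c)$ are the $Y_x$, so $\Mb_c=\Mb_X$. We have $\st(u_j)\subsetneq\st(c)$, and the components of $\G\setminus\st(u_j)$ are the sets $\{z_{j,B}\}\cup\bigcup_{x\in B}Y_x$ for $B\in\Pi_j$. Hence $r_{u_jc}$ maps $\Mb_{u_j}$ isomorphically onto $W_{\Pi_j}$.

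No other star disconnects $\G$. If $y\in Y_x$, then $\G\setminus\st(y)$ contains $c$, which is adjacent to every $u_j$ and $z_{j,B}$. Each remaining $Y_{x'}$ is attached to $z_{1,\{x'\}}\notin\st(y)$. Next, $\G\setminus\st(z_{j,B})$ contains $u_j$ and its neighbors $z_{i,B'}$ with $i\neq j$. Each $Y_x$ with $x\notin B$ is attached to one of these neighbors, as $m\geq2$. Each $z_{j,B'}$ with $B'\neq B$ is attached to such a $Y_x$.

Thus $\Sigma=\{v\mid\Mb_v\neq0\}$ contains $c$ and lies in the complete graph $\{c,u_1,\dots,u_m\}$. Two vertices sharing a component would be non-adjacent members of $\Sigma$, so no set is shared and (U1) is vacuous. Conditions (U2) and (U3) are vacuous unless the vertices involved lie in $\Sigma$.

For $v\in\Sigma$, let $r_v\colon\Mb_v\to\Mb_c$ be the restriction map, which is injective. If $u\leq v$ both lie in $\Sigma$, then $r_vr_{uv}=r_u$. A graph automorphism $\sigma$ preserves $\Sigma$, so it fixes $c$, the unique member of $\Sigma$ of largest valence. It then preserves each $Y_x$, since these have different sizes. Hence $r_{\sigma(v)}\sigma_*=r_v$ for $v\in\Sigma$. It follows that (U2) and (U3) together are equivalent to the equations $r_va_v=a_cr_v$ for $v\in\Sigma$. So $(a_v)\mapsto a_c$ identifies $U(\G)$ with the group of automorphisms of $\Mb_X$ mapping each $W_{\Pi_j}$ onto itself, which is $\cO^\times$.
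\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
Given $\G$, let $R$ be the set of tuples $(\beta_v)\in\prod_v\Hom(\Mb_v,K_v)$ that satisfy the equations in (U2) and (U3). It is closed under addition and composition. Formally adjoining an identity gives an order $\Z\oplus R$, whose unit group is isomorphic to $\{\pm1\}\times U(\G)$. The first assertion now follows from Theorems~\ref{main} and~\ref{real}.

By Theorem~\ref{main}, a finite index subgroup of $\Out(\Outraag)$ has a faithful integral representation of finite rank. Inducing gives one of the whole group. Conversely, $\GL_m(\Z)$ embeds in $\PGL_{m+1}(\Z)$, which embeds in some $\Out(\Outraag)$ by \cite[Theorem A]{BF}.
\end{proof}

\section{Proof of Theorem D}

We return to the notation of Section 3, now with $G=\Autraag$ and $P_v=M_v$. The difference from $\Outraag$ is that the inner automorphisms detect every coordinate of $M_v$.

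\begin{proof}[Proof of Theorem~\ref{aut}]
By Proposition~\ref{reduce}, it suffices to show that $\cA$ is finite. Let $v\in V$ and $w\notin\st(v)$. We saw in the proof of Proposition~\ref{pc} that $\alpha\in\cA$ virtually preserves $M_v$, and virtually preserves the centralizer in $M_v$ of each element of $M_w$. Apply this to conjugation by $w$, which lies in $M_w$. By Lemma~\ref{comm}, its centralizer in $M_v$ is the kernel of the functional $f\mapsto f(w)$. So $\alpha$ virtually preserves this functional up to sign, and hence virtually preserves it.

As $w$ varies, these functionals separate the elements of $M_v$. Thus $\alpha$ virtually fixes every partial conjugation. The element $m$ of Proposition~\ref{trans} is then trivial, so $\alpha$ virtually fixes every transvection. It also fixes the inversions and virtually fixes the graph automorphisms. A finite index subgroup of $\cA$ therefore fixes all the generators of $\Autraag$, and so is trivial.
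\end{proof}

\end{document}
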